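\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=0.9in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
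\newcommand{\sR}{\mathsf{R}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}

\title{Large Geproci Sets in Characteristic Zero Lie on Skew Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite set in $\PP^3$ is $(a,b)$-geproci if its general projection to a plane is a complete intersection of curves of degrees $a\le b$. Over $\CC$, the nondegenerate examples in the literature are grids, half grids, and three further sets with $40$, $60$ and $120$ points. We prove that such exceptions have bounded size: every sufficiently large nondegenerate complex geproci set is a grid or a half grid. More precisely, either it has $b$ points on each of $a$ skew lines, or $b\le a+2$ and it belongs to an explicit family defined by roots of unity. The proof realizes a geproci set as a complete intersection of planes in the Klein quadric and applies additive combinatorics to the resulting point--plane configuration. The theorem is false in every positive characteristic.
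\end{abstract}
\maketitle

\section{Introduction}

Let $Z\subset\PP^3$ be a finite set of complex points which is nondegenerate, that is, not contained in a plane. One says that $Z$ is \emph{$(a,b)$-geproci} if its projection from a general point to a plane is the complete intersection of two curves of degrees $a$ and $b$. We always take $a\le b$. The basic problem of the subject, which goes back to a 2011 question of Polizzi, is to describe these sets; see \cite{CM,book} and the survey \cite{Fav}.

Almost all known examples lie on skew lines. If $Z$ consists of $b$ points on each of $a$ skew lines, and also of $a$ points on each of $b$ skew lines, it is a \emph{grid}. If exactly one of these descriptions holds, it is a \emph{half grid}. Chiantini, Farnik, Favacchio, Harbourne, Migliore, Szemberg and Szpond \cite{skew} described such sets as finite unions of orbits of a groupoid attached to the lines.

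The remaining geproci sets are much less understood. Pokora, Szemberg and Szpond \cite{PSS} asked whether there are any, and Wi\'sniewska and Zi\k{e}ba \cite{WZ} showed that the $60$ points of the root system $H_4$ give one. Two more, with $40$ and $120$ points, appear in \cite{book}, and \cite{Fav} records no others over $\CC$. To our knowledge no bound on their size was known. In positive characteristic there is no such bound, as shown by Kettinger's examples from partial spreads \cite{Ket} and by the Artin--Schreier configurations on concurrent lines of \cite{AS}.

Our main result, Theorem~\ref{thm:main}, says that in characteristic zero they occur for only finitely many pairs $(a,b)$. \emph{There is an absolute constant $N_0$ such that every nondegenerate complex $(a,b)$-geproci set with $ab\ge N_0$ is a grid or a half grid.} Moreover, unless such a set lies on $a$ skew lines, it has $b\le a+2$ and comes from the standard construction of \cite{book}. As a consequence we obtain, for all large sets of skew lines, the inequality $|G_{\cL}|\ge|\cL|-2$ between a nontrivial group and the number of lines that was predicted in \cite{skew}; see Corollary~\ref{cor:group}.

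The proof has an algebraic and a combinatorial part. We first differentiate the Cayley--Bacharach relation with respect to the center of projection. This produces $ab$ planes, each containing $a+b-1$ points of $Z$, and shows that the projection of $Z$ from \emph{any} point identifies at most $(a+b)^2$ pairs. When $a$ and $b$ are large and comparable, the number of point--plane incidences has the largest order allowed by Rudnev's theorem \cite{Rud}. We show that unless almost all incidences come from very long lines, a positive proportion of $Z$ is represented by vectors in a generalized arithmetic progression of comparable size. Projection from a generator of that progression then identifies too many pairs. The case of very long lines leads to a quadric and can be solved exactly.

Section~\ref{sec:CB} constructs the planes. Section~\ref{sec:Klein} passes to the Klein quadric and reduces the problem to $b\le2a-2$. Section~\ref{sec:additive} contains the combinatorial argument, Theorem~\ref{thm:short}. In Section~\ref{sec:classification} we prove Theorem~\ref{thm:main}, and Section~\ref{sec:questions} lists some open questions.

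We do not compute $N_0$, and we do not classify the geproci sets below this threshold. We work over $\CC$; by the Lefschetz principle the theorem holds over every algebraically closed field of characteristic zero.

\section{The Cayley--Bacharach relation}\label{sec:CB}

Throughout the paper $Z$ is a nondegenerate $(a,b)$-geproci set, so $2\le a\le b$. We fix a vector representing each point, and for a line $L$ we put
\[
N=ab,\qquad d=a+b-1,\qquad k(L)=|Z\cap L|.
\]
By B\'ezout's theorem, an irreducible curve of degree $e$ contains at most $eb$ points of $Z$. A line with $k(L)>a$ projects to a component of the curve of degree $a$. Hence it has $k(L)=b$, and there are at most $a$ such lines.

For general $P$, the Cayley--Bacharach theorem \cite{EGH} gives a relation
\begin{equation}\label{eq:CB}
\sum_{z\in Z}c_z(P)\,\phi(z)=0
\end{equation}
satisfied by all forms $\phi$ of degree $d-2$ defining cones with vertex $P$. It is unique up to a scalar, and no $c_z$ is zero. There is no relation in degree $d-1$, and the relations in degree $d-3$ are the vectors $(c_z\ell(z))_z$, where $\ell$ is a linear form vanishing at $P$. We take the $c_z$ to be homogeneous rational functions of $P$ of a common degree.

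We call a homogeneous rational function a \emph{cone with vertex $z$} if it is invariant under $P\mapsto P+\lambda z$. Let $\Pi\subset\PP^3$ be a linear space, and let $(\gamma_z)$ be homogeneous rational functions of a common degree on $\Pi$, indexed by a subset of $Z\cap\Pi$. We say that $(\gamma_z)$ has \emph{level $j$} if $\sum\gamma_z(P)\phi(z)=0$ for general $P\in\Pi$ and all forms $\phi$ of degree $d-2$ with multiplicity at least $j$ at $P$. In an affine chart we write $P=(1,v)$, $z=(h_z,z_*)$ and $\bar z=z_*-h_zv$, and $\partial_{\bar z}$ denotes the derivative with respect to $v$ in the direction $\bar z$.

\begin{lemma}\label{lem:diff}
Let $\dim\Pi=n\ge1$, and suppose that $(\gamma_z)$ has degree $-\delta$ and level $j$, with $1\le j\le d-2$. Then
\begin{equation}\label{eq:diff}
\sum_z\bigl(\partial_{\bar z}\gamma_z-(j+n-1)h_z\gamma_z\bigr)h_z^{\,d-2-j}\psi(\bar z)=0
\end{equation}
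for every form $\psi$ of degree $j-1$. If each $\gamma_z$ is a cone with vertex $z$ and $\delta\ne j+n-1$, then $(\gamma_z)$ has level $j-1$.
\end{lemma}

\begin{proof}
Differentiate $\sum\gamma_zh_z^{d-2-j}\bar z_i\psi(\bar z)=0$ with respect to $v_i$ and sum over $i$. This gives \eqref{eq:diff}. For a cone, Euler's formula gives $\partial_{\bar z}\gamma_z=\delta h_z\gamma_z$, and the second assertion follows.
\end{proof}

We shall use the following observation twice. Let $D$ be an irreducible surface, and let $Z_D$ be the set of points for which $\ord_Dc_z$ is smallest.
\begin{itemize}
\item[$(*)$] If $Z_D$ is coplanar with a general point of $D$, then $|Z_D|\ge d$ and $D$ is the plane spanned by $Z_D$.
\end{itemize}
Indeed, the leading term of \eqref{eq:CB} along $D$ is a relation in degree $d-2$ among the projections of the points of $Z_D$. These are distinct and collinear, so $|Z_D|\ge d>b$. Thus $Z_D$ spans a plane, which contains a general point of $D$.

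\begin{lemma}\label{lem:cones}
After multiplication by a common factor, each $c_z$ is a cone with vertex $z$, of degree $-d$.
\end{lemma}

\begin{proof}
By \eqref{eq:diff} and the description of the relations in degree $d-3$, there is a rational $1$-form $\alpha$ on the chart such that
\begin{equation}\label{eq:log}
\partial_{\bar z}\log c_z=d\,h_z+\alpha(\bar z)\qquad(z\in Z).
\end{equation}
Let $D=\{f=0\}$ be an irreducible surface meeting the chart, and put $m_z=\ord_Dc_z$. Since the $\bar z$ span, $\beta=f\alpha$ is regular at a general point of $D$, and there $m_z\,df(\bar z)=\beta(\bar z)$.

Suppose that $\beta$ and $df$ are independent at that point. With $m=\min m_z$, the equation $m\,df-\beta=0$ defines a plane through the point which contains $Z_D$. By $(*)$ this plane is $D$, so $\beta$ is proportional to $df$, a contradiction.

Thus $\beta$ is a multiple of $df$ on $D$. Now $df(\bar z)$ vanishes on $D$ exactly when $z$ is a vertex of $D$, so $m_z$ has the same value at all the points which are not vertices. Removing these common orders, for all $D$, makes each $c_z$ a cone with vertex $z$. If the degree is now $-\delta$, then \eqref{eq:log} reads $(\delta-d)h_z=\alpha(\bar z)$. As $Z$ is nondegenerate, $\delta=d$.
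\end{proof}

We keep this normalization and put $\mu_z(D)=-\ord_Dc_z$. This is zero unless $z$ is a vertex of $D$. For the moment it may be negative.

\begin{lemma}\label{lem:mu}
If $\mu=\max_z\mu_z(D)$ is positive, then $D$ is a plane, $|Z_D|\ge d$, and $\mu\le a-1$.
\end{lemma}

\begin{proof}
The points of $Z_D$ are vertices, so they lie in every tangent plane of $D$, and $(*)$ applies. The leading coefficients $c_z'$ of the $c_z$ along $D$, for $z\in Z_D$, are cones of degree $-(d-\mu)$ and have level $d-2$. By Lemma~\ref{lem:diff} they have level $\max(0,d-\mu-1)$. Level $0$ would give a relation \eqref{eq:CB} supported on a proper subset of $Z$. Hence $\mu\le d-2$, and each $c_z'$ has a pole along some line through $z$.

Let $L$ be such a polar line, and let $\kappa$ be the largest pole order of the $c_z'$ along $L$. The points attaining it lie on $L$. Their leading coefficients are cones on $L$ of degree $-(d-\mu-\kappa)$ and level $d-\mu-1$. This is a relation for binary forms of degree $\mu-1$, so there are at least $\mu+1$ such points. If $\kappa\ge d-\mu$, Lemma~\ref{lem:diff} lowers the level to $0$, which forces $k(L)\ge d$ and is impossible. So each of these points lies on a second polar line.

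There are therefore at least $\mu+2$ polar lines, each containing at least $\mu+1$ points of $Z$. This cannot happen if $\mu\ge a$.
\end{proof}

We now let the center move on a general line $\Lambda=\{x_2=x_3=0\}$, parametrized by $P(t)=(1,t,0,0)$ with $t=\infty$ a general point of $\Lambda$. We take $x_3$ general in the pencil of planes through $\Lambda$, and rescale so that $z=(h_z,x_z,y_z,1)$. For a polynomial $\phi(x,y)$ with coefficients in $\CC(t)$, define
\[
\Phi(\phi)=\sum_zc_z(P(t))\,\phi(x_z-th_z,y_z),\qquad \Phi_j=\Phi(x^jy^{d-1-j})\quad(0\le j\le d-1).
\]
Then $\Phi$ vanishes in degrees at most $d-2$. If $\bar F,\bar G$ are the leading forms of the two equations of the projection, then in degree $d-1$ the functional $\Phi$ is a nonzero socle functional of $\CC(t)[x,y]/(\bar F,\bar G)$. In particular the Hankel matrix
\[
M_i=(\Phi_{p+q})_{0\le p<i,\ 0\le q\le d-i}
\]
has rank $n_i=\min(i,a,d+1-i)$ for $1\le i\le d$.

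Fix $t_0\in\CC$, with local ring $\cO$ and parameter $\tau=t-t_0$. Let $\mu_z$ be the pole order of $c_z(P(t))$ at $t_0$. Since $\Lambda$ is general, either all $\mu_z$ vanish or $\mu_z=\mu_z(D)$ for a surface $D$ through $P(t_0)$. Write the elementary divisors of the $a\times b$ matrix $M_a$ over $\cO$ as $\tau^{-\rho_1},\dots,\tau^{-\rho_a}$, with $\rho_1\ge\dots\ge\rho_a$. Put $\pi_i=\rho_1+\dots+\rho_i$.

\begin{lemma}\label{lem:local}
We have $\sum_z\mu_z\ge d\pi_a$. If equality holds, then $\rho_2=\dots=\rho_a=0$, and if moreover some $\mu_z$ is positive, then $|Z\cap D|=d$.
\end{lemma}

\begin{proof}
Let $\mu=\max\mu_z$. If $\mu>0$, then $D$ is a plane, and we put $n=|Z\cap D|$. After a substitution $x\mapsto x+\kappa y+\kappa'$ with constant coefficients, which does not change the $\rho_i$, the value of $x$ at each of these $n$ points is divisible by $\tau$. If $\mu\le0$, put $n=0$.

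By a lemma of Gruson and Peskine, the linear span of the minors of a given size of a Hankel matrix does not depend on the shape of the matrix; see \cite[\S2]{Conca}. So $M_i$ has a minor of size $n_i$ with pole order $\pi_{n_i}$. The rows of these minors, for $1\le i\le d$, give a list of $N$ monomials, and the columns give a second list. Each list contains $n_i$ monomials of degree $i-1$. Let $E_1,E_2$ be their evaluation matrices at the $N$ points. The matrix $E_1\operatorname{diag}(c_z)E_2^{T}$ is block triangular, and the determinants of its diagonal blocks are the chosen minors. Since $\sum_i\pi_{n_i}=\sum_{i\le a}(d+2-2i)\rho_i$, we get
\begin{equation}\label{eq:gram}
\sum_z\mu_z-d\pi_a=\ord\det E_1+\ord\det E_2-2\sum_{i\le a}(i-1)\rho_i.
\end{equation}
For $j\le a$, each list has at most $\sum_i\min(n_i,j)=j(d+1-j)$ monomials of degree less than $j$ in $x$. Expanding the determinants therefore gives
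\[
\ord\det E_1,\ \ord\det E_2\ \ge\ V:=\sum_{j=1}^{a}\max\bigl(0,\,n-j(d+1-j)\bigr).
\]
Let $m$ be the number of positive $\rho_i$. If $m\le1$, the lemma follows from \eqref{eq:gram} and Lemma~\ref{lem:mu}, since $V=0$ implies $n\le d$. Assume $m\ge2$, so that $\mu>0$. It suffices to show that $V>\sum_{i\le m}(i-1)\rho_i$.

The points outside $D$ contribute elements of $\cO$ to $\Phi_j$, so omitting them does not change $\rho_1,\dots,\rho_m$. The remaining part of $\Phi_j$ has pole order at most $\mu-j$. Hence $\pi_m\le mu$, where $u=\mu-m+1$. In particular $u\ge1$, and since the $\rho_i$ decrease,
\begin{equation}\label{eq:loss}
\sum_{i\le m}(i-1)\rho_i\le\frac{m-1}{2}\,\pi_m\le\binom m2u.
\end{equation}

Next we claim that
\begin{equation}\label{eq:n}
n\ge m(d+1-m)-\binom m2 .
\end{equation}
Define $\Psi\colon\cO[x]\to\CC(t)/\cO$ by $\Psi(x^j)=\Phi_j$ for $j<d$ and $\Psi(x^j)=0$ for $j\ge d$. Let $\mathfrak a$ be the largest ideal in its kernel. Then $x^\mu\in\mathfrak a$ and $\mu<a$, so $\cO[x]/\mathfrak a\cong\bigoplus_{i\le m}\cO/\tau^{\rho_i}$ as an $\cO$-module. Its reduction modulo $\tau$ is thus $\CC[x]/(x^m)$, and $1,x,\dots,x^{m-1}$ are minimal generators.

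The right side of \eqref{eq:n} is the number of monomials of degree at most $d-m$ and of degree less than $m$ in $x$. If \eqref{eq:n} fails, some $\cO$-combination $f$ of them, nonzero modulo $\tau$, vanishes at the $n$ points. The homogenization of $f$ can be chosen before $x_3$, and only finitely many pairs $(D,m)$ occur. As $x_3$ is general, we may assume that the part $\bar f$ of degree $d-m$ is nonzero modulo $\tau$. For $q<m$ we have
\[
\Psi\bigl(\bar f(x,1)x^q\bigr)=\Phi\bigl(fx^qy^{m-1-q}\bigr)=0\quad\text{in }\CC(t)/\cO .
\]
So $\bar f(x,1)\in\mathfrak a$, contradicting the minimality of the generators. This proves \eqref{eq:n}.

By Lemma~\ref{lem:mu}, $d+1\ge2\mu+2$. For $j=m-i$ with $1\le i<m$, inequality \eqref{eq:n} now gives $n-j(d+1-j)\ge i(2u+i)-\binom m2$. Weight this term by $i/(m-1)\le1$ and use $\sum_{i<m}i^3=\binom m2^2$. We obtain
\[
V\ge\frac{2u}{m-1}\sum_{i<m}i^2=\frac{m(2m-1)}{3}\,u>\binom m2u .
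\]
Together with \eqref{eq:loss}, this finishes the proof.
\end{proof}

\begin{proposition}\label{prop:planes}
There is a set $\cH$ of $N$ planes with the following properties.
\begin{enumerate}
\item Each plane of $\cH$ contains exactly $d$ points of $Z$, and each point of $Z$ lies on exactly $d$ planes of $\cH$.
\item If $z\in L\subset H$, with $z\in Z$ and $H\in\cH$, then the line $L$ lies in exactly $k(L)$ planes of $\cH$.
\end{enumerate}
Moreover $(\rho_1,\dots,\rho_a)$ is $(1,0,\dots,0)$ if $P(t_0)$ lies on a plane of $\cH$, and is zero otherwise.
\end{proposition}

\begin{proof}
The minor $\Delta=\det(\Phi_{p+q})_{0\le p,q<a}$ is nonzero, because $\bar F(1,0)\ne0$ for general $\Lambda$. As $t\to\infty$ we have $\Phi_j=O(t^{j-d})$, so $\Delta=O(t^{a(a-1)-ad})=O(t^{-N})$. Thus $\Delta$ has at least $N$ finite poles, counted with multiplicity and with zeros counted negatively. Each $c_z(P(t))$ has exactly $d$, counted in the same way. By Lemma~\ref{lem:local},
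\[
N\le\sum_{t_0}\pi_a\le\frac1d\sum_{t_0}\sum_z\mu_z=N .
\]
Hence equality holds in Lemma~\ref{lem:local} for every $t_0$, and $\sum_z\mu_z=d\rho_1\ge0$.

Let $\cH$ be the set of surfaces $D$ for which some $\mu_z(D)$ is nonzero. By the above, each $H\in\cH$ is a plane containing exactly $d$ points of $Z$, all with the same pole order $\mu>0$. The relation in degree $d-2$ among $d$ points of a line is unique. So the leading coefficients along $H$ are
\[
c_z'(P)=\gamma(P)\prod_{z'\in Z\cap H,\ z'\ne z}[P,z,z']^{-1},
\]
where brackets denote determinants in $H$. The function $\gamma$ is a cone with vertex $z$ for every $z\in Z\cap H$, so it is constant. Comparing degrees gives $\mu=1$. Therefore $1/c_z$ is the product of the equations of the planes of $\cH$ through $z$. This proves (1), the equality $|\cH|=N$, and the last assertion. Comparing the poles of the two sides along $L$ gives (2).
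\end{proof}

\section{Geproci sets and the Klein quadric}\label{sec:Klein}

Let $\{q=0\}\subset\PP^5$ be the quadric of lines in $\PP^3$. Write $\sigma_P$ for the plane of lines through a point $P$, and $\tau_H$ for the plane of lines in a plane $H$. For a line $L$, let $\ell_L$ be the linear form vanishing on the lines which meet $L$. As in \cite{Rud}, we encode the incidences by the surface
\[
X=\bigcup_{z\in Z}\sigma_z\ \cup\bigcup_{H\in\cH}\tau_H .
\]

\begin{proposition}\label{prop:Klein}
The ideal of $X$ is $(q,F,G)$, where $F$ and $G$ have degrees $a$ and $b$.
\end{proposition}

\begin{proof}
The cones of degrees $a$ and $b$ through $Z$ with general vertex $P$ extend, outside a set of codimension two in $\PP^3$, to subbundles of the bundles of all cones. Locally we can therefore choose the two equations $F_P,G_P$ so that $F_P\ne0$ and $F_P\nmid G_P$ for every $P$. Their common zeros form a threefold in the variety of flags $P\in L$. Thus the general line $\Lambda$ avoids the set of codimension two, and for no $P\in\Lambda$ does it lie on both cones.

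The flags $P\in L$ with $P\in\Lambda$ form the threefold $T=\PP(\mathcal W)$, where $\mathcal W=\cO_\Lambda\oplus\cO_\Lambda(1)^2$. It maps to the quadric cone $\{q=\ell_\Lambda=0\}$ by contracting the curve $E=\{L=\Lambda\}$. The equations $F_P,G_P$ define a curve $C\subset T$ disjoint from $E$. It consists of $N$ disjoint sections and of components in the fibers.

The degree of the part of $C$ in the fiber over $t_0$ is the order of the resultant of $\bar F$ and $\bar G$. Since $x_3$ is general and $C\cap E=\emptyset$, the form $\bar F$ is nonzero modulo $\tau$ and does not divide $\bar G$ modulo $\tau$. After a linear change of $x,y$ we may assume that $\bar F$ is monic in $x$. Set $y=1$, and send a form $\phi$ of degree $d-1$ to the coefficient of $x^{a-1}$ in $\phi\bar G^{-1}\bmod\bar F$. This functional kills $(\bar F,\bar G)$, so it is proportional to $\Phi$. Consequently multiplication by $\bar G$ on $\cO[x]/(\bar F)$ has elementary divisors $\tau^{\rho_i+e}$ for some integer $e$. This map is nonzero modulo $\tau$ and $\rho_a=0$, so $e=0$. The resultant therefore has order $\rho_1$.

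If $P(t_0)\in H\in\cH$, the image of $H$ is a line containing $d>b$ of the projected points, so it lies in $C$. By Proposition~\ref{prop:planes}, $C$ is the reduced nodal union of the $N$ sections and these $N$ lines. It maps isomorphically to the hyperplane section $X\cap\{\ell_\Lambda=0\}$.

Let $\mathcal I_j\subset S^j\mathcal W$ be the subbundle of forms vanishing on the sections. If $a<b$, write $\mathcal I_a=\cO_\Lambda(-\alpha)$ and $\mathcal I_b/(\mathcal I_a\cdot S^{b-a}\mathcal W)=\cO_\Lambda(-\beta)$. If $a=b$, write $\mathcal I_a=\cO_\Lambda(-\alpha)\oplus\cO_\Lambda(-\beta)$. The degree of $C$ is $2N+\alpha b+\beta a$, so $\alpha b+\beta a=0$. Each section has normal bundle of degree $1$ and passes through $d$ nodes. The Jacobian determinant along it thus has degree $a+\alpha+b+\beta-1=d$, so $\alpha+\beta=0$.

If $a<b$, this gives $\alpha=\beta=0$. If $a=b$ and $\alpha<0<\beta$, one equation vanishes on $E$ and the other has a zero on $E$, which is impossible. So again $\alpha=\beta=0$. Since $H^1(S^{b-a}\mathcal W)=0$, the hyperplane section of $X$ is a complete intersection of type $(2,a,b)$ in $\PP^4$.

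It follows that all the maps $H^1(\mathcal I_X(j-1))\to H^1(\mathcal I_X(j))$ are onto. These groups vanish for $j<0$, hence for all $j$, and the equations of the section lift to $X$. With $q$, the lifts define a complete intersection surface of degree $2N$ containing $X$, which must be $X$.
\end{proof}

\begin{example}\label{ex:grid}
For the grid cut out by lines $L_i$ and $M_j$ of opposite rulings, $\cH$ consists of the planes $\langle L_i,M_j\rangle$. The surface $X$ is defined by $q$, $\prod\ell_{L_i}$ and $\prod\ell_{M_j}$.
\end{example}

\begin{corollary}\label{cor:incidence}
\begin{enumerate}
\item A line which contains two points of $Z$, or lies in two planes of $\cH$, lies in exactly $k(L)$ planes of $\cH$.
\item A plane not in $\cH$ contains at most $b$ points of $Z$. A point not in $Z$ lies on at most $b$ planes of $\cH$.
\item For every point $P\in\PP^3$ we have $\sum_{L\ni P}k(L)(k(L)-1)\le d^2$.
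\end{enumerate}
\end{corollary}

\begin{proof}
Two planes of the same family meet only in a point, while a complete intersection is locally connected in codimension one \cite{Har}. So in (1), planes of both families of $X$ pass through $[L]$, and Proposition~\ref{prop:planes}(2) applies. If $\Pi\notin\cH$, one of $F,G$ is nonzero on $\tau_\Pi$, and it vanishes on the line $\sigma_z\cap\tau_\Pi$ for each $z\in Z\cap\Pi$. This and the dual argument give (2). By (1), the sum in (3) counts the ordered pairs of distinct planes of $\cH$ through $P$.
\end{proof}

\begin{proposition}\label{prop:unbalanced}
If $b\ge2a-1$, then $Z$ consists of $b$ points on each of $a$ skew lines.
\end{proposition}

\begin{proof}
Fix $z\in Z$, and choose coordinates $(x,\xi)\in\CC^3\times\CC^3$ with $q=x\cdot\xi$ and $\sigma_z=\{\xi=0\}$. Write $F=\theta(x)\cdot\xi+O(\xi^2)$. Since $X$ is reduced, $\theta\wedge x\ne0$, so $\theta$ defines a foliation of $\sigma_z$. Since $F$ vanishes on $\tau_H$, the field $\theta$ is tangent to the $d$ lines $\sigma_z\cap\tau_H$ with $z\in H\in\cH$.

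The form $\sum_i\partial_{x_i}F\,\partial_{\xi_i}F$ does not depend on the choice of such coordinates, so it vanishes on every plane of $X$. Its degree is $2a-2<b$, so it lies in $(q,F)$. The terms linear in $\xi$ show that the derivative of $\theta$ along itself is a combination of $\theta$ and $x$. Hence the leaves are lines, and since only one passes through a general point, they form a pencil. Thus $\theta\wedge x=f\,p\wedge x$ for a fixed vector $p$ and a form $f$ of degree $a-1$.

Each of the $d$ lines passes through $p$ or is a component of $\{f=0\}$, so at least $b$ pass through $p$. By Corollary~\ref{cor:incidence}(1), $z$ lies on a line containing $b$ points of $Z$. Two such lines are skew, because $2b-1>d$.
\end{proof}

\section{Incidences and additive structure}\label{sec:additive}

In this section we consider a sequence of geproci sets with $a\to\infty$ and $b\le2a-2$. Then $a^2\le N\le d^2\le5N$. Asymptotic notation refers to this sequence, and we pass to subsequences freely. We write $A\gg B$ for $B=O(A)$. The letter $K$ denotes a large fixed integer, and implied constants do not depend on $K$ unless it appears as a subscript.

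\begin{definition}
A \emph{flag} is a pair $(z,H)\in Z\times\cH$ with $z\in H$. It is \emph{$\eta$-short} if $k(L)\le\eta a$ for every line $L$ with $z\in L\subset H$.
\end{definition}

\begin{theorem}\label{thm:short}
If $\eta\to0$, then only $o(Nd)$ of the $Nd$ flags are $\eta$-short.
\end{theorem}

We shall use the following known results.
\begin{enumerate}
\item[(A)] Among $n$ points of the complex projective plane, $O(n^2/M+nM')$ pairs span a line containing between $M$ and $M'$ of the points. This follows from the complex Szemer\'edi--Trotter theorem \cite{Toth,Zahl}.
\item[(B)] For $2\le s<n$, any $n$ points of $\mathbb R^6$ can be split into classes of size between $s$ and $2s$, each enclosed in a simplex, so that every hyperplane meets without containing $O((n/s)^{5/6})$ of the simplices \cite{Mat}.
\item[(C)] Let $\Gamma\subset\CC^*$ be a subgroup of finite rank $r=\dim\Gamma\otimes\QQ$, and let $a_i\in\CC^*$. The number of solutions of $a_1x_1+\dots+a_nx_n=1$ with $x_i\in\Gamma$ and no vanishing subsum is bounded in terms of $n$ and $r$ \cite{ESS}.
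\item[(D)] If $\gg n$ lines, neither horizontal nor vertical, each contain $\gg n$ points of an $n\times n$ Cartesian product in $\CC^2$, then $\gg n$ of them are parallel or concurrent. This is Elekes's theorem; see \cite[Theorem 2.3]{PRRW}.
\item[(E)] Let $W_1,W_2,W_3\subset\CC^4$ have at most $n$ elements, and suppose that $w_1+w_2=w_3$ has $\gg n^2$ solutions. Then $\gg n$ elements of $W_1$ lie in a proper generalized arithmetic progression of bounded rank and size $O(n)$. This combines the theorems of Balog--Szemer\'edi and Freiman \cite{TV}.
\end{enumerate}

Suppose that Theorem~\ref{thm:short} fails. Then there is a set $Z^*$ of $\gg N$ points, each belonging to $\gg d$ flags which are $\eta$-short. We keep this assumption until the end of the section.

\begin{lemma}\label{lem:rich}
Let $A\subset Z^*$ with $|A|\gg N$. For every sufficiently large $K$, at least $K^{-24}N^2$ lines contain $K$ or more points of $A$.
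\end{lemma}

\begin{proof}
Apply (B) to $\cH$, in an affine chart of the dual space, with $s=\lceil N/K^7\rceil$. The planes through $z$ lie in a real subspace of codimension two. A general real hyperplane through this subspace contains no whole class, since $s>d$. So the planes of $\cH$ through $z$ belong to $O(K^{35/6})$ classes.

By Cauchy--Schwarz, there are $\gg K^{-35/6}N^2$ triples $(z,H,H')$ in which $z\in A$, the planes are distinct and in the same class, and both flags are $\eta$-short. There are $O(K^{-7}N^2)$ pairs of planes in the same class. So the triples for which $H\cap H'$ contains fewer than $K$ points of $A$ number $O(K^{-6}N^2)$. By (A), applied to the planes through each $z$, those with $k(H\cap H')>K^6$ number $O((K^{-6}+\eta)N^2)$. Hence $\gg K^{-35/6}N^2$ triples remain, and each line accounts for at most $K^{18}$ of them.
\end{proof}

A \emph{dense family} is a set of $\gg N^2$ ordered triples $e=(z,w,w')$ of distinct collinear points of $Z^*$, no two triples lying on the same line. Thus any two entries determine the triple. Dense families exist by Lemma~\ref{lem:rich}. We write the linear relation among the three vectors as
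\[
\kappa_1(e)\,z+\kappa_2(e)\,w+\kappa_3(e)\,w'=0 .
\]
Our aim is to make these coefficients constant by rescaling the vectors and shrinking the family.

Suppose that we are given a dense family and a set $\cL$ of lines, each with $K$ marked points. Let $\Omega$ be a set of pairs $(L,e)$ in which $z$ is a marked point of $L$ and $w\notin L$. Such a pair has a \emph{left vertex} $(L,w)$ and a \emph{right vertex} $(L,w')$; left and right vertices are regarded as distinct. We define three bipartite graphs with edge set $\Omega$ and no isolated vertices. In $\cG$ the edge $(L,e)$ joins its left vertex to its right vertex. In $\cB$ it joins its left vertex to $e$, and in $\cB'$ it joins its right vertex to $e$. In a component of $\cG$ the line $L$ is fixed and all the points lie in one plane through $L$. In a component of $\cB$ the point $w$ is fixed, and in a component of $\cB'$ the point $w'$ is fixed.

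\begin{lemma}\label{lem:expander}
For every dense family and every sufficiently large $K$, we can choose $\cL$ and $\Omega$, with $|\Omega|\gg K^{-23}N^3$, so that the following hold.
\begin{enumerate}
\item Left and right vertices have degree $\gg K$, and the vertices $e$ have degree at least $K^{-24}N$.
\item Each component of $\cG$ has at most $2K^{75}$ vertices.
\item There is $\gamma\gg(\log K)^{-2}$ such that, on each component of each of the three graphs,
\[
\sum_{\text{edges }uv}(g(u)-g(v))^2\ge\gamma\sum_v\deg(v)g(v)^2\quad\text{whenever}\quad\sum_v\deg(v)g(v)=0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
There is a set $A$ of $\gg N$ points, each of which is the first entry of $\gg N$ triples. By Lemma~\ref{lem:rich}, choose $\lceil K^{-24}N^2\rceil$ lines with $K$ marked points of $A$ on each. We start with all admissible pairs $(L,e)$, which number $\gg KN|\cL|$. Left and right vertices have degree at most $K$.

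Put $M=K^{25}$, and fix a marked point $o$ on each $L$. Call a vertex $(L,w)$ bad if $k(\langle o,w\rangle)>M$, or if the plane $\langle L,w\rangle$ contains more than $M^2$ secant lines of $Z$ through $o$. By Corollary~\ref{cor:incidence}(3), there are $O(N|\cL|/M)$ vertices of the first kind. The projection of $Z$ from $o$ has at most $d$ points on a line, so by (A) the other bad vertices number $O(NM(N^2/M^2+Nd))=O(N|\cL|/K)$. Deleting all bad vertices removes $O(N|\cL|)$ edges and gives (2).

Now repeat the following operations while possible, with $c>0$ a small constant and $\phi=c/\log K$. If a left or right vertex has degree less than $cK$, or some $e$ has degree less than $K^{-24}N$, delete its edges. Otherwise, if in a component of one of the graphs there is a vertex set $S$ of at most half the volume with $|\partial S|<\phi\vol S$, delete its boundary $\partial S$. Here the volume is the sum of the degrees.

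The first operation removes at most $(2cK+1)N|\cL|$ edges in all. When the second is performed, every component of $\cB$ or $\cB'$ has between $K^{-48}N^2$ and $N^2$ edges. Indeed, each of the lines attached to a vertex $e$ leads to a different triple, and each of these triples has degree at least $K^{-24}N$. A component of $\cG$ has at most $2K^{76}$ edges. Charge $2\phi$ to every edge meeting $S$. If such an edge survives, the size of its component has at least halved, so it is charged $O(\log K)$ times. For small $c$, at least half of the edges therefore survive. Property (1) then holds, and (3), with $\gamma=\phi^2/2$, is Cheeger's inequality \cite{Chung}.
\end{proof}

The next lemma is a rank bound in the spirit of \cite{BDWY}, but for the multiplicative relations among the coefficients.

\begin{lemma}\label{lem:rank}
Every dense family has a dense subfamily on which $\kappa_2/\kappa_3\in u(w)u'(w')\Gamma$, for some functions $u,u'\colon Z\to\CC^*$ and some subgroup $\Gamma\subset\CC^*$ of bounded rank.
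\end{lemma}

\begin{proof}
Take $\Omega$ from Lemma~\ref{lem:expander}. Let $\sP,\sP',\sR$ be the orthogonal projections of $\mathbb R^\Omega$ onto the functions of the left vertex, of the right vertex, and of $e$, respectively. Put
\[
U=\{(f,f'):\ f=\sP f,\ f'=\sP'f',\ (1-\sR)f=(1-\sR)f'\}.
\]
Let $U_0\subset U$ be spanned by the pairs $(1_S,1_S)$, $(1_S,0)$ and $(0,1_S)$, where $S$ is the edge set of a component of $\cG$, $\cB$ and $\cB'$, respectively. We first show that $\dim U/U_0=O_K(1)$ for large $K$.

Let $(f,f')\in U$ be a unit vector orthogonal to $U_0$, and put $\sQ=\sP\sR\sP$. Property (3) for $\cG$ gives
\begin{equation}\label{eq:gap}
\|\sR f-\sR f'\|^2=\|f-f'\|^2\ge\gamma .
\end{equation}
By property (3) for $\cB$, the vector $f$ lies in the span of the eigenvectors of $\sQ$ with eigenvalues in $[0,1-\gamma]$. Since $\|\sR f\|^2=\langle f,\sQ f\rangle\le\|\sQ f\|$, it follows that
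\begin{equation}\label{eq:key}
\gamma\|\sR f\|^4\le\langle(1-\sQ)f,\sQ^2f\rangle=\langle(1-\sR)f',\sQ^2f\rangle\le\|\sP'\sQ^2f\|+\|\sP'\sR\sQ^2f\| .
\end{equation}
Let $\sP_0,\sP_0'$ be obtained from the matrices of $\sP,\sP'$ by deleting the diagonal entries, which are $O(1/K)$. Put $\sQ_0=\sP\sR\sP_0\sR\sP$. Up to $O(1/K)$, the squares of the two terms on the right of \eqref{eq:key} are $\langle f,T_1f\rangle$ and $\langle f,T_2f\rangle$, where
\[
T_1=\sQ_0\sP_0'\sQ_0,\qquad T_2=\sQ_0\sR\sP_0'\sR\sQ_0 .
\]
These matrices are symmetric and nonnegative, with row sums at most $1$. We view them as random walks on $\Omega$, and claim that their entries are $O_K(N^{-3})$.

The walk $\sQ_0$ preserves $w$, and its intermediate line joins a marked point of the initial line to a different marked point of the final line. So there are at most $K^2$ paths between two given elements. Each path has two steps $\sR$ of probability at most $K^{24}/N$, so the entries of $\sQ_0$ are $O_K(N^{-2})$. It remains to show that the walk reaches a prescribed second entry $w_2$, before the last factor $\sQ_0$, with probability $O_K(1/N)$.

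The step $\sP_0'$ passes from $(L,(z,w,w'))$ to $(L,(z_2,w_2,w'))$ with $z_2\ne z$. The points $w,w',w_2$ determine both triples, and hence $L$. In $T_1$ there are at most $N$ choices of $w'$, and the resulting element is reached with probability $O_K(N^{-2})$. In $T_2$, once $w'$ is given, the preceding step $\sR$ chooses the required line with probability $O_K(1/N)$. This proves the claim.

Since $|\Omega|=O(N^3)$, the sum of the squares of the entries of $T_i$ is $O_K(1)$. Thus $T_i$ has $O_K(1)$ eigenvalues larger than $1/K$. The same holds with left and right exchanged. If $\dim U/U_0$ exceeded the total number of these eigenvalues, we could choose $f$ and $f'$ orthogonal to the corresponding eigenvectors. Then \eqref{eq:key} would give $\|\sR f\|,\|\sR f'\|=O(\gamma^{-1/4}K^{-1/8})$, contradicting \eqref{eq:gap} for large $K$. Hence $\dim U/U_0=O_K(1)$.

For each component of $\cG$, choose a linear form $t$ on its plane which defines $L$. On each edge we have $t(w')/t(w)=-\kappa_2/\kappa_3$, which depends only on $e$. So the pair of functions $(t(w),t(w'))$ solves the equations of $U$ with values in the $\QQ$-vector space $\CC^*\otimes\QQ$. The spaces $U$ and $U_0$ are defined over $\QQ$. Hence $\kappa_2/\kappa_3$ is the product of a function of the $\cB$-component of $e$, a function of its $\cB'$-component, and an element of a group of rank $O_K(1)$.

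There are $\gg_KN^2$ triples occurring in $\Omega$. Each $w$ belongs to at most $K^{48}$ components of $\cB$, and similarly for $w'$. Choose one component at random for each $w$ and each $w'$, and keep the triples lying in both chosen components. Some choice gives the required subfamily.
\end{proof}

We now remove the group $\Gamma$. Unit equations were used for incidence problems in \cite{ChS}, and the count at the end of the next proof is a variant of the hypercube bound familiar from the study of rainbow cycles \cite{KMSV}.

\begin{lemma}\label{lem:product}
Every dense family has a dense subfamily on which $\kappa_1/\kappa_2$ is the product of a function of $z$ and a function of $w$.
\end{lemma}

\begin{proof}
Applying Lemma~\ref{lem:rank} twice, with the entries permuted, we may assume that
\[
\kappa_1/\kappa_2\in u_1(z)u_2(w)\Gamma,\qquad \kappa_1/\kappa_3\in u_3(z)u_4(w')\Gamma,
\]
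where $\Gamma$ has bounded rank. Take a new $K$ and $\Omega$ from Lemma~\ref{lem:expander}. Consider a component of $\cG$, with line $L$ and linear form $t$ as above, and put $x(w)=w/t(w)$. On each edge,
\[
x(w')-x(w)=\lambda_ez,\qquad\lambda_e=\frac{\kappa_1}{\kappa_2\,t(w)}=-\frac{\kappa_1}{\kappa_3\,t(w')} .
\]
Within the component, all the ratios $\lambda_e/\lambda_{e'}$ therefore lie in the group generated by $\Gamma$ and the values of $u_1,u_3$ at the marked points of $L$. This group depends only on $L$ and has rank $O_K(1)$.

Each cycle gives a relation $\sum\pm\lambda_ez=0$. Split it into minimal vanishing subsums, and declare the edges in one subsum equivalent. Call the classes of the resulting equivalence relation \emph{colors}. Apply a general linear form to the subsums and use (C). Since the components have bounded size, there is a set $\Sigma_L$ of $O_K(1)$ numbers, depending only on $L$, which contains $\lambda_e/\lambda_{e'}$ whenever $e$ and $e'$ have the same color.

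We claim that in each component some left vertex has two edges of the same color. Suppose not. Each color sums to zero around every cycle. So we can write $x=\sum_ix_i$, where $x_i$ changes by $\lambda_ez$ along the edges of color $i$ and is constant along all other edges. At each right vertex, group the edges by color. For a group of one edge, record its pair of endpoints. For a group of $j\ge2$ edges, record $\lfloor j/2\rfloor$ disjoint pairs of their left endpoints. If the component has $m$ vertices, this gives $\gg Km$ pairs. Distinct marked points are independent vectors, so the two vertices of a pair differ in exactly one coordinate $x_i$. By our supposition, pairs with the same $i$ are disjoint.

Such a system on $m$ vertices has at most $m\log_2m$ pairs. To see this, split the vertices into two nonempty unions of level sets of one $x_i$, of sizes $m_1\le m_2$. At most $m_1$ pairs cross, and $m_1\log_2m_1+m_2\log_2m_2+m_1\le m\log_2m$, so induction applies. Since $m\le2K^{75}$, we have a contradiction for large $K$. This proves the claim.

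There are $\gg_KN^3$ components. Write $\beta(z,w)$ for $\kappa_1/\kappa_2$ on the triple beginning with $z,w$. We have found $\gg_KN^3$ triples $(z,z_0,w)$ with $\beta(z,w)/\beta(z_0,w)\in\Sigma_{\langle z,z_0\rangle}$. Fix a point $z_0$ which occurs $\gg_KN^2$ times, and for each $z$ keep the most frequent value $\theta(z)$ of this ratio. Then $\beta(z,w)=\theta(z)\beta(z_0,w)$ on a dense subfamily.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
Apply Lemma~\ref{lem:product} to $\kappa_1/\kappa_2$ and then to $\kappa_1/\kappa_3$. After rescaling the vectors, separately in the three positions, we have a dense family on which
\[
w'=\lambda_zw+z,\qquad\lambda_z\in\CC^* .
\]
We may assume that each $z$ occurs in $\gg N$ triples. For a general linear form $\xi$, the lines $y=\lambda_zx+\xi(z)$ are distinct. Each contains $\gg N$ points of the Cartesian square of the set of all $\xi(w)$ and $\xi(w')$. By (D), $\gg N$ of them are parallel or concurrent.

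If they are concurrent, the vector $(\xi(z))_z$ indexed by these points lies in the span of $(1)_z$ and $(\lambda_z)_z$. As $\xi$ is general, this then holds for every linear form, so these $\gg N$ points of $Z$ are collinear. That is impossible. Thus $\lambda_z$ is constant on a dense subfamily.

By (E), $\gg N$ of the vectors $w$ lie in a proper progression of bounded rank and size $O(N)$. The length of its longest side tends to infinity. If $v$ generates that side, the progression is covered by $o(N)$ affine lines parallel to $v$. By Cauchy--Schwarz, the number of pairs of our vectors which differ by a multiple of $v$ is not $O(N)$. These pairs represent pairs of points of $Z$ collinear with the point $[v]$, contradicting Corollary~\ref{cor:incidence}(3).
\end{proof}

\section{Classification of large geproci sets}\label{sec:classification}

We continue with a sequence in which $a\to\infty$ and $b\le2a-2$.

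\begin{proposition}\label{prop:quadric}
There is a smooth quadric such that all but $o(N)$ points of $Z$ are the intersection of two of its rulings $L,M$ with $k(L)+k(M)\ge(1-o(1))d$.
\end{proposition}

\begin{proof}
Fix a small $\epsilon>0$. By Theorem~\ref{thm:short} and a diagonal argument, there is a fixed $\eta>0$ such that eventually at most $\epsilon^2Nd$ flags are $\eta$-short. Call a line \emph{long} if $k(L)>\eta a$. By Corollary~\ref{cor:incidence}, each point lies on $O(1)$ long lines and each plane contains $O(1)$ of them. In particular there are $O(a)$ long lines.

Any set of $\epsilon N$ intersecting pairs of long lines contains a graph of minimum degree $\gg a$. Among the neighbors of a given line, each meets only $O(1)$ others. By counting, some three skew lines have $\gg a$ common neighbors, and these lie on a smooth quadric. They belong to $\gg a^2$ of the pairs, and only $O(a)$ of those pairs involve a line outside the quadric. Remove the pairs on the quadric and repeat. We obtain a list of $O(1)$ smooth quadrics such that every intersecting pair of long lines lies on one of them, with at most $\epsilon N$ exceptional pairs.

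Discard the points belonging to more than $\epsilon d$ short flags, the points where an exceptional pair meets, and the $O(a)$ points lying on two of the quadrics. At most $3\epsilon N$ points are lost. Since $b\le2d/3$, each remaining point lies on at least two long lines. Hence it lies on exactly one of the quadrics and on exactly two long lines $L,M$. These are rulings, and $k(L)+k(M)\ge(1-\epsilon)d$.

Two remaining points on different quadrics lie in a common plane of $\cH$. Either one of the two flags is short, or this plane contains a long line through each point. In the second case the two lines form an exceptional pair. So there are at most $2\epsilon^2Nd^2+2\epsilon Nb^2\le20\epsilon N^2$ such ordered pairs of points. Thus one quadric contains all but $30\epsilon N$ of the remaining points. Now let $\epsilon$ tend to zero.
\end{proof}

Identify $\PP^3$ with the space of nonzero $2\times2$ matrices up to scalars. Taking kernel and image identifies the quadric $\{\det=0\}$ with $\PP^1\times\PP^1$, and the other points are M\"obius transformations. Let $\Lambda_1$ and $\Lambda_2$ be the skew lines of diagonal and antidiagonal matrices, and let $\UU_\nu$ be the group of $\nu$-th roots of unity.

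\begin{definition}\label{def:standard}
The \emph{extended standard configuration} is
\[
S_\nu=\bigl(\UU_\nu\times(\UU_\nu\cup\{0,\infty\})\bigr)\ \cup\ \{0,\infty\}^2\ \cup\ \{x\mapsto\zeta x^{\pm1}:\zeta\in\UU_\nu\}.
\]
It has $\nu+2$ points on each of the $\nu+2$ skew lines $\Lambda_1$, $\Lambda_2$ and $\{x\}\times\PP^1$, $x\in\UU_\nu$. It is the standard construction of \cite{book} together with the points on the two common transversals of these lines.
\end{definition}

\begin{theorem}\label{thm:main}
There is a constant $N_0$ such that every nondegenerate $(a,b)$-geproci set $Z\subset\PP^3_{\CC}$ with $a\le b$ and $ab\ge N_0$ satisfies one of the following.
\begin{enumerate}
\item $Z$ consists of $b$ points on each of $a$ skew lines.
\item $b\in\{a+1,a+2\}$, and $Z$ consists of $a$ points on each of $b$ skew lines. Up to projective equivalence, $Z$ is contained in $S_{a-1}$ or $S_a$.
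\end{enumerate}
In particular, $Z$ is a grid or a half grid.
\end{theorem}

\begin{proof}
Suppose that there is a sequence of counterexamples with $N\to\infty$. By Proposition~\ref{prop:unbalanced} we have $b\le2a-2$, so $a\to\infty$. We take the quadric of Proposition~\ref{prop:quadric} to be $\{\det=0\}$, with rulings $L_x=\{x\}\times\PP^1$ and $M_y=\PP^1\times\{y\}$.

\emph{Step 1: a large grid.} Let $j$ be the number of lines with more than $a$ points. These have $b$ points each and are pairwise skew. If $j\ge a/2$, the remaining $(a-j)b$ points form a set which is empty, collinear, or nondegenerate and $(a-j,b)$-geproci. Proposition~\ref{prop:unbalanced} then shows that (1) holds. So $j<a/2$. More than half of the points lie on no such line, and Proposition~\ref{prop:quadric} gives $b=(1+o(1))a$.

Let $A=\{x:k(L_x)\ge0.6a\}$ and $B=\{y:k(M_y)\ge0.6a\}$. We may assume that $n=|A|$ is at most $m=|B|$. For $(x,y)\in A\times B$, Corollary~\ref{cor:incidence} shows that $(x,y)\in Z$ and that the plane
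\[
H_{xy}=\langle L_x,M_y\rangle=\{w:\ w(x)\subset y\}
\]
belongs to $\cH$. By Proposition~\ref{prop:quadric}, $nm=(1-o(1))N$. Since $m\le b$, we get $n=(1-o(1))a$, and then $m\le a$ because $j<a/2$.

Put $r=a+b-n-m=o(a)$ and $R=Z\setminus(A\times B)$. If $r=0$, then $Z$ is a grid, so $r\ge1$. Each $H_{xy}$ with $(x,y)\in A\times B$ contains exactly $r$ points of $R$. If $g(w)\le m$ denotes the number of these planes through $w\in R$, then
\begin{equation}\label{eq:count}
\sum_{w\in R}g(w)=rnm,\qquad|R|=a(b-n)+n(a-m)\le ra .
\end{equation}
Hence $(1-o(1))ra$ points of $R$ have $g(w)=(1-o(1))a$.

The planes of $\cH$ through a line with $k\ge2$ points miss exactly $N-k-k(d-k)=(a-k)(b-k)$ points of $Z$. For $L_x$ with $x\in A$, this is at most $(a-m)(b-m)\le r^2$. A point $(x_0,y_0)\in Z$ with $y_0\notin B$ is missed for at least $0.3a$ values of $x\in A$, because $M_{y_0}$ lies in fewer than $0.6a$ planes of $\cH$. So there are $O(r^2)$ such points, and none if $m=a$. With the same argument for the other ruling, we see that only $O(r^2)=o(ra)$ points of $R$ lie on the quadric.

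\emph{Step 2: the remaining points lie on at most two lines.} By Step 1, $R$ contains $(1-o(1))ra$ M\"obius transformations $w$ for which $wA$ and $B$ differ in $o(a)$ points. Changing the source coordinate, we may assume that one of them is the identity. For fixed $\epsilon>0$, they all belong to the symmetric set
\[
T_\epsilon=\{w\in\mathrm{PGL}_2(\CC):\ |wB\setminus B|\le\epsilon a\},\qquad\text{and}\qquad T_\epsilon T_\epsilon\subset T_{2\epsilon}.
\]
By Solymosi and Tardos \cite{SoT}, $O(m^6/k^5)$ M\"obius transformations satisfy $|wB\cap B|\ge k\ge3$. Thus $|T_{1/2}|=O(a)$, and there is a fixed $\epsilon$ with $|T_{2\epsilon}|<\frac32|T_\epsilon|$. A theorem of Freiman says that $TT^{-1}$ is a group whenever $T$ is finite and $|TT|<\frac32|T|$; see \cite{BGT}. Our transformations therefore lie in a large finite subgroup of $\mathrm{PGL}_2(\CC)$, which is cyclic or dihedral. After conjugation they lie on $\Lambda_1\cup\Lambda_2$. Since a line contains at most $b$ points, $r\le2$.

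By Example~\ref{ex:grid}, modulo $q$ we can write $F=uF_0+vG_0$ and $G=u'F_0+v'G_0$, where $F_0,G_0$ are the equations of the grid $A\times B$. The form $uv'-u'v$ has degree $r$. It is nonzero modulo $q$, since the two ideals agree at a general point of $\sigma_z$ for $z\in A\times B$. It multiplies $F_0$ and $G_0$ into $(q,F,G)$, so it vanishes on $\sigma_w$ for all $w\in R$. It is therefore divisible by $\ell_L$ whenever $L$ contains more than $r$ points of $R$. It follows that $R\subset\Lambda_1$ if $r=1$, and that $R\subset\Lambda_1\cup\Lambda_2$ if $r=2$. Each of these $r$ lines contains $(1-o(1))a$ points of $R$.

\emph{Step 3: the exact structure.} Since $r\le2$, either $m=a$, or $n=m=a-1$, $b=a$ and $r=2$. In both cases $g\le n$ on $R$; in the first case this uses the last paragraph of Step 1. By \eqref{eq:count}, $\sum_R(n-g(w))$ equals $0$ in the first case. In the second it equals $n$, and $|R|=2n+1$. So some invertible $w\in R$ maps $A$ into $B$. Changing the source coordinate by $w$ preserves the conclusion of Step 2, so we may assume $A\subset B$. Then $0,\infty\notin A$, because $H_{00}$ and $H_{\infty\infty}$ contain $\Lambda_1$ and hence more than $r$ points of $R$. Thus the lines $L_x$, $x\in A$, are skew to $\Lambda_1$ and $\Lambda_2$.

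Suppose that $n=m=a-1$. Then $A=B$, and at least $n+1$ transformations in $\Lambda_1\cup\Lambda_2$ preserve $A$. The group of scalings preserving $A$ thus has order greater than $n/2$, so $A$ is a coset of $\UU_n$. Then $g$ takes only the values $0$ and $n$ on $R$, and some $w\in R$ has $g(w)=0$. This point lies on $d=N-n^2$ planes of $\cH$, hence on all those which do not come from the grid. But the line $\Lambda_i$ not containing $w$ lies in many such planes, and only one of them can contain $w$. This is a contradiction.

So $m=a$. For fixed $x\in A$, each of the $a$ planes $H_{xy}$ contains exactly one point of $R$ on each of the $r$ lines. These are all the points of $R$, so $Z$ has $a$ points on each of $n+r=b$ skew lines. Since (1) fails, $a<b\le a+2$, and hence $n\ge a-1$.

The map $w\mapsto w(x)$ is a bijection from $Z\cap\Lambda_1$ to $B$ for every $x\in A$. So $B\setminus\{0,\infty\}$ is invariant under multiplication by all the ratios of elements of $A$. These generate a group of order at least $n>a/2$. After scaling we therefore have $A\subset B\setminus\{0,\infty\}=\UU_\nu$, with $\nu\in\{a-1,a\}$. The invertible points of $R$ map $A$ into $\UU_\nu$, so they have the form $x\mapsto\zeta x^{\pm1}$ with $\zeta\in\UU_\nu$. Thus $Z\subset S_\nu$ and (2) holds, which is the final contradiction.
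\end{proof}

For a set $\cL$ of at least three skew lines, let $G_{\cL}$ be the group of \cite{skew}. It consists of the projectivities of one line obtained by composing projections from one line of $\cL$ to another with a third as center. It is suggested there that $|G_{\cL}|\ge|\cL|-2$ in characteristic zero when the group is nontrivial. Equality holds for the standard construction.

\begin{corollary}\label{cor:group}
If $\cL$ is a sufficiently large finite set of skew lines in $\PP^3_{\CC}$ and $G_{\cL}$ is nontrivial, then $|G_{\cL}|\ge|\cL|-2$.
\end{corollary}

\begin{proof}
Suppose that $1<a=|G_{\cL}|<b-2$, where $b=|\cL|\ge N_0$. By \cite{skew}, the groupoid orbit of a general point on one of the lines is an $(a,b)$-geproci set with $a$ points on each line of $\cL$. By Theorem~\ref{thm:main} it lies on $a$ lines with $b$ points each, and these meet every line of $\cL$. A point on a common transversal is fixed by $G_{\cL}$, so the group is trivial, a contradiction.
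\end{proof}

\begin{remark}
Theorem~\ref{thm:main} fails in every characteristic $p>0$. For $p^e\ge4$, the Artin--Schreier configurations of \cite{AS} on three concurrent noncoplanar lines are $(3,p^e)$-geproci. No other line contains three of their points, so they are neither grids nor half grids.
\end{remark}

\section{Further directions}\label{sec:questions}

\subsection{The exceptional sets}
Our argument gives no useful value of $N_0$, while the largest exception in the literature has $120$ points. The theorem also leaves open whether exceptions of a fixed type can move in families.

\begin{question}
Is every nondegenerate complex geproci set with more than $120$ points a grid or a half grid? Are there only finitely many exceptions up to projective equivalence?
\end{question}

\subsection{Positive characteristic}
Lemma~\ref{lem:cones} passes from logarithmic derivatives to orders of vanishing. In characteristic $p$ this determines the orders only modulo $p$.

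\begin{question}
Does Theorem~\ref{thm:main} hold in characteristic $p$ whenever $p>ab$?
\end{question}

\end{document}
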